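\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}
\begin{document}
\title{\bf A Globally Regular Darboux Transformation for the General Nonlocal Coupled Nonlinear Schr\"odinger Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we construct a Darboux transformation for the nonlocal coupled nonlinear Schr\"odinger (NLS) equation that creates no singularities. The number of components and the Hermitian coupling are arbitrary, and the spectral parameters may form a finite set, a countable set or a continuum. The seed is any smooth bounded solution of the local defocusing Manakov system with a suitable parity. Under a sector condition, the new solution is smooth in the whole plane and obeys an explicit bound. For the $N$-fold solutions of Song, Xiao and Zhu we obtain a regularity criterion for every $N$, amplitude bounds uniform in $N$, and the long-time asymptotics. The opening $\pi$ of the sector is optimal.
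\end{abstract}

\section{Introduction}
Wave equations with parity-time (PT) symmetry have been widely studied since Bender and Boettcher \cite{BB} found PT symmetric Hamiltonians with real spectrum. An integrable nonlinear example is the nonlocal NLS equation of Ablowitz and Musslimani \cite{AM},
\begin{equation}\label{nnls}
iq_t(x,t)+q_{xx}(x,t)\pm2q^2(x,t)q^*(-x,t)=0 .
\end{equation}
Its even and odd solutions solve a local NLS equation. In general, however, the self-induced potential is complex, and arbitrarily small $H^s$ data can blow up in the focusing case \cite{G}. Global existence is known for decaying data that are small in $L^1$ \cite{ZF,T}, and a continuation beyond blow-up is given in \cite{RS}.

For coupled fields, Song, Xiao and Zhu \cite{SXZ} introduced the case $n=2$, $A=\left(\begin{smallmatrix}a&b\\b^*&c\end{smallmatrix}\right)$ of the system
\begin{equation}\label{main}
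iu_t+u_{xx}+2\,[u(x,t)A\,u^\dagger(-x,t)]\,u=0 ,
\end{equation}
where $u=(u_1,\dots,u_n)$ is a row vector and $A\ne0$ is Hermitian. They found a Lax pair, an $N$-fold Darboux transformation and solitons on a plane wave. Rational solutions, breathers and a matrix version were studied in \cite{ZY,V,MS}. Such formulas contain the inverse of a matrix $W(x,t)$, so they give a solution only where $\det W\neq0$. For \eqref{nnls} on a plane wave, determinant formulas of all orders are given in \cite{F} and nonsingularity conditions at low order in \cite{LX,X}. For the reverse-time equation on the zero background, a sufficient condition for multi-solitons is given in \cite{THL}. We know of no earlier criterion for \eqref{main} that covers all $N$ or a general seed.

In this paper, we give such a criterion. Our main result, Theorem 1, maps an arbitrarily large, possibly non-decaying solution of the local system to global solutions of \eqref{main}, with an explicit bound. It holds for every $n$ and $A$, including indefinite and degenerate couplings. Section 3 deduces families with arbitrary functions as parameters. Section 4 treats the $N$-fold solutions of \cite{SXZ} and shows that the sector cannot be widened.

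The algebraic form of the transformation (Lemma 1) is known; see Sakhnovich \cite{S} and, for the nonlocal reduction, \cite{MS}. Changing norming constants is the idea of double commutation \cite{GT}, and Rybkin \cite{R} gave a continuous version for the KdV equation. Factorizing a function of the Lax operator is familiar from the Toda lattice \cite{Sy}. What we add is a complex sectorial multiplier that respects the nonlocal reduction, and the resulting global estimates.

\section{Darboux transformation for the nonlocal coupled NLS equation \eqref{main}}
In this section, we first write the Darboux transformation with an operator as spectral parameter. We then choose its data so that it is regular. Put $\sigma=\diag(1,-I_n)$ and
\[
P=\begin{pmatrix}0&u\\-r&0\end{pmatrix},\quad Q=i(P^2+P_x)\sigma,\quad U=i\lambda\sigma+P,\quad V=-2i\lambda^2\sigma-2\lambda P-Q .
\]
The equation $U_t-V_x+[U,V]=0$ is equivalent to
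\begin{equation}\label{akns}
iu_t+u_{xx}+2(ur)u=0,\qquad -ir_t+r_{xx}+2r(ur)=0,
\end{equation}
and \eqref{main} is the reduction $r=Au^\dagger(-x,t)$.

Let $\Lambda,\Lambda'$ be bounded operators on a Hilbert space $\cH$. Consider smooth functions $F:\cH\to\mathbb C^{1+n}$, $E:\mathbb C^{1+n}\to\cH$ and $W:\cH\to\cH$ of $(x,t)$ such that
\begin{gather}
F_x=i\sigma F\Lambda+PF,\qquad F_t=-2i\sigma F\Lambda^2-2PF\Lambda-QF,\label{F}\\
E_x=-i\Lambda'E\sigma-EP,\qquad E_t=2i\Lambda'^2E\sigma+2\Lambda'EP+EQ,\label{E}\\
i(W\Lambda-\Lambda'W)=EF,\qquad W_x=E\sigma F,\qquad W_t=J,\label{W}
\end{gather}
where $J=-2(\Lambda'E\sigma F+E\sigma F\Lambda)+2iEPF$. Equations \eqref{F} and \eqref{E} alone give
\begin{equation}\label{closed}
(E\sigma F)_t=J_x,\qquad (EF)_x=i(E\sigma F\Lambda-\Lambda'E\sigma F).
\end{equation}
The transformation of \cite{SXZ} is the case $\Lambda=\diag(\lambda_j)$, $\Lambda'=-\Lambda^\dagger$.

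\medskip\noindent{\bf Lemma 1.} {\it Let $P$ solve \eqref{akns}. Where $W$ is invertible, put $\tilde F=FW^{-1}$, $S=\tilde FE$ and $\tilde P=P+[\sigma,S]$. Then $\tilde P$ solves \eqref{akns}, $\tilde F$ solves \eqref{F} with $(\tilde P,\Lambda')$, and $\tilde u\tilde r=ur+2\partial_xS_{11}$. If $\dim\cH<\infty$, then $\tilde u\tilde r=ur+\partial_x^2\log\det W$.}

\medskip\noindent{\it Proof.} Put $S'=\tilde F\Lambda'E$. The first equation of \eqref{W} gives
\[
F\Lambda W^{-1}=\tilde F\Lambda'-iS\tilde F,\qquad F\Lambda^2W^{-1}=\tilde F\Lambda'^2-iS\tilde F\Lambda'-(iS'+S^2)\tilde F .
\]
Inserting these into the derivatives of $FW^{-1}$, we find
\begin{gather*}
\tilde F_x=i\sigma\tilde F\Lambda'+\tilde P\tilde F,\qquad S_x=i[\sigma,S']+\tilde PS-SP,\\
\tilde F_t=-2i\sigma\tilde F\Lambda'^2-2\tilde P\tilde F\Lambda'-(Q-2iS_x)\tilde F .
\end{gather*}
The block off-diagonal part of $S$ is $\frac12\sigma(\tilde P-P)$. Hence the block diagonal part of $S_x$ is $-\frac12\sigma(\tilde P^2-P^2)$. These two facts give $\tilde Q=Q-2iS_x$ and the formula for $\tilde u\tilde r$.

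For large $\lambda$, the matrix
\[
T=I+i\tilde F(\lambda-\Lambda')^{-1}E=I+iS\lambda^{-1}+iS'\lambda^{-2}+\cdots
\]
is invertible. By the equations for $\tilde F$ and $E$, both $T_x-\tilde UT+TU$ and $T_t-\tilde VT+TV$ are polynomials in $\lambda$. Expanding at infinity, we see that they equal $P-\tilde P+[\sigma,S]$ and $2\lambda(\tilde P-P-[\sigma,S])+\tilde Q-Q+2iS_x$. Both vanish, so $(\tilde U,\tilde V)$ has zero curvature.

In finite dimension, $\tr S=i\tr(\Lambda-\Lambda')$ is constant and $\tr(\sigma S)=\partial_x\log\det W$. Their sum is $2S_{11}$. \hfill$\Box$

\medskip
Next we choose the seed. A linear change of $u$ replaces $A$ by a congruent matrix. So we may assume $A=\diag(A_1,A_2)$, where $A_1$ is an $n_1\times n_1$ diagonal matrix with entries $\pm1$, and $A_2$ is any Hermitian matrix of size $n_2=n-n_1\ge0$. A {\it seed} is a smooth $n_1$-component solution on $\mathbb R^2$ of
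\begin{equation}\label{seed}
iw_t+w_{xx}-2|w|^2w=0,\qquad w(-x,t)=-w(x,t)A_1,
\end{equation}
with $w$ and $w_x$ bounded on each strip $|t|\le t_0$. Thus a component is even or odd according as the entry of $A_1$ is $-1$ or $1$. By the classical theory of the defocusing equation, all Schwartz or smooth periodic initial data of this parity give seeds, and these are bounded on $\mathbb R^2$.

For a seed we take $r=-w^\dagger$, so that $P$ is Hermitian. The operator $L=-i\sigma(\partial_x-P(x,0))$ is self-adjoint in $L^2(\mathbb R,\mathbb C^{1+n_1})$ with domain $H^1$. Put $\Sigma=\diag(1,A_1)$ and $(Rh)(x)=\Sigma h(-x)$. Since $\Sigma P(-x,t)\Sigma=-P(x,t)$, we have
\[
R=R^\dagger=R^{-1},\qquad RLR=-L .
\]
Let $\cH$ be an $R$-invariant closed subspace that reduces $L$ and on which $\Lambda=L|_\cH$ is bounded. An example is the spectral subspace of any bounded symmetric Borel set. We take $\Lambda'=\Lambda$.

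Let $\Psi(x,t)$ be the solution of the compatible system \eqref{F} with $\Psi(0,0)h=h(0)$. By uniqueness, $\Psi(x,0)h=h(x)$. Write $f$ for the first row of $\Psi$ and $g$ for the remaining rows.

\medskip\noindent{\bf Lemma 2.} {\it The operator $G(x,t)=\int_{-\infty}^x\Psi^\dagger\Psi\,dy$ satisfies $0\le G\le I$, and $(F,E,W)=(\Psi,\Psi^\dagger\sigma,G)$ solves \eqref{F}--\eqref{W}. Moreover,
\begin{gather}
\|\Psi(x,t)\|^2\le\mu(t):=\|\Lambda\|+\|w(\cdot,t)\|_\infty,\label{point}\\
\Psi(-x,t)=\Sigma\Psi(x,t)R,\qquad G(-x,t)=R\,(I-G(x,t))\,R.\label{refl}
\end{gather}}

\noindent{\it Proof.} Since $P$ is Hermitian, $\Psi^\dagger\sigma$ solves \eqref{E}. Apply Gronwall's inequality to $\sup_{\|h\|\le1}\|\Psi(\cdot,t)h\|_{L^2(-x_0,x_0)}$, using the $t$-equation, and let $x_0\to\infty$. It follows that $h\mapsto\Psi(\cdot,t)h$ is bounded into $L^2$, locally uniformly in $t$. By the $x$-equation it is also bounded into $H^1$. Hence $\Psi^\dagger\sigma\Psi$ and $J$ are bounded on strips and tend weakly to zero as $x\to\pm\infty$. Integrating \eqref{closed} now gives \eqref{W} and $G(+\infty,t)=G(+\infty,0)=I$.

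For $\|h\|=1$, the function $\psi=\Psi(\cdot,t)h$ therefore has $\|\psi\|_2=1$ and $\|\psi_x\|_2\le\mu(t)$. The inequality $|\psi(x)|^2\le\|\psi\|_2\|\psi_x\|_2$ gives \eqref{point}. Finally, $\Sigma\Psi(-x,t)R$ solves \eqref{F} with the same initial value as $\Psi$. This gives \eqref{refl}. \hfill$\Box$

\medskip
We call a bounded operator $\Gamma$ {\it sectorial} if, for some real $\omega$ and some $\delta>0$,
\begin{equation}\label{sector}
\cos\omega\ge\delta,\qquad \re(e^{-i\omega}\Gamma)\ge\delta I .
\end{equation}
By convexity, this means that the closure of its numerical range avoids $(-\infty,0]$.

\medskip\noindent{\bf Lemma 3.} {\it Let $\Gamma$ satisfy \eqref{sector}, and put $D=\Gamma-I$. If $0\le G\le I$, then $I+DG$ and $I+GD$ have inverses of norm at most $\nu=1+\|D\|/\delta$.}

\medskip\noindent{\it Proof.} The operator $X=I+G^{1/2}DG^{1/2}=(I-G)+G^{1/2}\Gamma G^{1/2}$ satisfies $\re(e^{-i\omega}X)\ge\delta I$. So $X$ is invertible and $\|X^{-1}\|\le1/\delta$. The two inverses are $I-DG^{1/2}X^{-1}G^{1/2}$ and $I-G^{1/2}X^{-1}G^{1/2}D$. \hfill$\Box$

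\medskip
We can now state the main result.

\medskip\noindent{\bf Theorem 1.} {\it Let $w$ be a seed. Let $\Gamma$ be a sectorial operator on $\cH$ and $Z:\mathbb C^{n_2}\to\cH$ a linear map with
\begin{equation}\label{data}
\Gamma^\dagger R\,\Gamma=R,\qquad i[\Lambda,\Gamma]=ZA_2Z^\dagger R\,\Gamma .
\end{equation}
Put $D=\Gamma-I$, $\Theta=e^{i\Lambda x-2i\Lambda^2t}$, $\hat D=\Theta D\Theta^{-1}$ and $M=I+\hat DG$. Then $u=(u^{(1)},u^{(2)})$, where
\begin{equation}\label{DT}
u^{(1)}=w-2fM^{-1}\hat Dg^\dagger,\qquad u^{(2)}=2fM^{-1}\Theta Z,
\end{equation}
is a smooth solution of \eqref{main} on all of $\mathbb R^2$. It satisfies
\begin{equation}\label{bound}
|u^{(1)}-w|\le2\nu\|D\|\,\mu(t),\qquad |u^{(2)}|\le2\nu\|Z\|\,\mu(t)^{1/2},
\end{equation}
and its self-induced potential is
\begin{equation}\label{pot}
uAu^\dagger(-x,t)=-|w|^2+2\partial_x(fM^{-1}\hat Df^\dagger).
\end{equation}}

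\noindent{\it Proof.} Put $M_1=I+G\hat D$ and $Y=A_2Z^\dagger R\Gamma$, so that $i[\Lambda,D]=ZY$. Since $\Theta$ is unitary, Lemma 3 applies to $M$ and $M_1$. Hence $u$ is smooth, and \eqref{bound} follows from \eqref{point}. Define a column $r$ by
\[
r^{(1)}=-w^\dagger+2gM^{-1}\hat Df^\dagger,\qquad r^{(2)}=2Y\Theta^{-1}M_1^{-1}f^\dagger .
\]
We show that $(u,r)$ solves \eqref{akns}, and then check the reduction.

Suppose first that $D$ is invertible, and put $K=\hat D^{-1}$. Extend the seed by $n_2$ zero components and take
\[
F=\begin{pmatrix}\Psi\\ YD^{-1}\Theta^{-1}\end{pmatrix},\qquad E=\big(\Psi^\dagger\sigma,\ \Theta D^{-1}Z\big),\qquad W=G+K .
\]
The new blocks satisfy \eqref{F} and \eqref{E}. We also have
\[
i[K,\Lambda]=(\Theta D^{-1}Z)(YD^{-1}\Theta^{-1}),\qquad K_x=i[\Lambda,K],\qquad K_t=-2i[\Lambda^2,K].
\]
Together with Lemma 2, these identities give \eqref{W}. Since $W^{-1}=M^{-1}\hat D=\hat DM_1^{-1}$, Lemma 1 produces exactly $(u,r)$. It also shows that $ur$ equals the right side of \eqref{pot}.

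For general $D$, replace $D$ by $D+se^{i\omega}$ with $s\ge0$, keeping $Y$ and $Z$ fixed. This preserves \eqref{sector} and $i[\Lambda,D]=ZY$. The functions $u,r$ and their derivatives are real-analytic in $s\ge0$, and the identities just proved hold for $s>\|D\|$. Hence they hold at $s=0$.

For the reduction, write $X^\#(x,t)=RX(-x,t)^\dagger R$ and $\hat\Gamma=I+\hat D$. By \eqref{refl}, \eqref{data} and $R\Lambda R=-\Lambda$,
\[
G^\#=I-G,\qquad \Theta^\#=\Theta^{-1},\qquad\hat\Gamma^\#=\hat\Gamma^{-1}.
\]
Since $M=I-G+\hat\Gamma G$, we obtain
\[
M^\#=G+(I-G)\hat\Gamma^{-1}=M_1\hat\Gamma^{-1},\qquad (M^{-1}\hat D)^\#=-\hat DM_1^{-1}=-M^{-1}\hat D .
\]
By \eqref{refl}, $f(-x,t)=fR$ and $g(-x,t)=A_1gR$. Therefore
\begin{align*}
A_1u^{(1)\dagger}(-x,t)&=-w^\dagger-2g(M^{-1}\hat D)^\#f^\dagger=r^{(1)},\\
A_2u^{(2)\dagger}(-x,t)&=2A_2Z^\dagger R\,\Theta^{-1}\hat\Gamma M_1^{-1}f^\dagger=r^{(2)} .
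\end{align*}
This proves \eqref{main} and \eqref{pot}. \hfill$\Box$

\section{Global solutions with arbitrary functions}
The conditions \eqref{data} can be solved for every seed. Let $\varphi$ be a real even Borel function. Suppose that $Z$ takes its values in the spectral subspace $\cH_+$ of $\Lambda$ for $[\lambda_0,\infty)$, where $\lambda_0>0$. Put
\begin{equation}\label{family}
C=\int_0^\infty e^{-s\Lambda}ZA_2Z^\dagger e^{-s\Lambda}\,ds,\qquad \Gamma=(I-iCR)\,e^{i\varphi(\Lambda)} .
\end{equation}

\noindent{\bf Corollary 1.} {\it Suppose that $0$ and the values of $\varphi$ lie in an interval of length $\ell<\pi$, and that $\|C\|<2\cos(\ell/2)$. Then Theorem 1 applies to \eqref{family}, with $\delta=\cos(\ell/2)-\|C\|/2$. In particular, for $Z=0$ the solution is global for every such $\varphi$, and}
\[
|u^{(1)}-w|\le4\sin\tfrac\ell2\,\big(1+2\tan\tfrac\ell2\big)\,\mu(t).
\]

\noindent{\it Proof.} Since $R\cH_+\perp\cH_+$, we have $Z^\dagger RC=0$ and $CRC=0$. Thus $R\Gamma^\dagger R=e^{-i\varphi(\Lambda)}(I+iCR)=\Gamma^{-1}$. Next, $\Lambda C+C\Lambda=ZA_2Z^\dagger$ gives
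\[
i[\Lambda,\Gamma]=ZA_2Z^\dagger Re^{i\varphi(\Lambda)}=ZA_2Z^\dagger R\Gamma .
\]
The operator $CRe^{i\varphi(\Lambda)}$ maps $R\cH_+$ into $\cH_+$ and vanishes on $(R\cH_+)^\perp$. Its numerical radius is therefore at most $\|C\|/2$. So \eqref{sector} holds with $\omega$ the midpoint of the interval. For $Z=0$ we have $\|D\|\le2\sin(\ell/2)$. \hfill$\Box$

\medskip
Here $\varphi$ may act on finitely many eigenvalues, on infinitely many, or on the continuous spectrum. No smallness or decay of $w$ is needed. We next check that the new solutions leave the parity class \eqref{seed}, in which the potential $-|u|^2$ is real.

\medskip\noindent{\bf Proposition 1.} {\it Suppose that $|w(x,0)|$ is not constant. Then there is a real even $\varphi\in C_c(\mathbb R)$ with the following property. Let $\cH$ be the spectral subspace of a bounded symmetric interval containing its support. For all small $s\ne0$, the solution with $\Gamma=e^{is\varphi(\Lambda)}$ and $Z=0$ has a non-real potential.}

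\medskip\noindent{\it Proof.} At $t=0$, the imaginary part of \eqref{pot} is $2s\,\partial_xk_\varphi(x)+O(s^2)$. Here $k_\varphi=f\varphi(\Lambda)f^\dagger$ is the $(1,1)$ entry of the kernel of $\varphi(L)$ on the diagonal. Suppose that $k_\varphi$ is constant for every even $\varphi\in C_c(\mathbb R)$. By monotone convergence, the same holds for $\varphi=e^{-\tau\lambda^2}$ with $\tau>0$. Now $L^2=-\partial_x^2+P^2+P_x$ has a bounded continuous potential, so Duhamel's formula gives
\[
k_\varphi(x)=(4\pi\tau)^{-1/2}\big(1-\tau|w(x,0)|^2+o(\tau)\big),\qquad\tau\to0 .
\]
Then $|w(x,0)|$ is constant, a contradiction. \hfill$\Box$

\section{$N$-fold soliton solutions}
We now consider the solutions of \cite{SXZ}. Let $n=2$ and $ac\neq|b|^2$, and take a plane wave with potential $m=-\rho^2<0$. After a linear change of $u$, we have $A=\diag(-1,\epsilon)$ with $\epsilon=\pm1$, and the plane wave is $(w_0,0)$ with $w_0=\rho e^{-2i\rho^2t}$. With $\sigma=\diag(1,-1)$, put
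\begin{gather*}
\lambda(z)=\frac{z-\rho^2/z}{2i},\qquad \theta(z)=\frac{z+\rho^2/z}{2}\,\big(x-2\lambda(z)t\big),\\
\phi(z)=e^{-i\rho^2t\sigma}\binom{1}{\rho/z}e^{\theta(z)},\qquad \xi(\lambda)=e^{-i\lambda x+2i\lambda^2t}.
\end{gather*}
Let $\lambda_1,\dots,\lambda_N$ be real numbers with distinct moduli in $(0,\rho)$. Put $\kappa_j=(\rho^2-\lambda_j^2)^{1/2}$ and $z_j=\kappa_j+i\lambda_j$. For complex $\alpha_j$ and $\beta_j\ne0$, define
\[
\Phi_j=\binom{\phi(z_j)+\beta_j\phi(-z_j^*)}{\alpha_j\xi(\lambda_j)},\quad E_j=\Phi_j^\dagger(-x,t)\diag(1,1,-\epsilon),\quad W_{jk}=\frac{E_j\Phi_k}{i(\lambda_j+\lambda_k)} .
\]
With superscripts denoting entries, the $N$-fold solution of \cite{SXZ} is
\begin{equation}\label{Nfold}
u=(w_0,0)+2e^{-i\rho^2t}\sum_jy_j\,(E_j^{2},E_j^{3}),\qquad \sum_jy_jW_{jk}=e^{i\rho^2t}\Phi_k^{1}.
\end{equation}
Our $\epsilon\alpha_j^*\alpha_k$ corresponds to $m\alpha_j^*\alpha_k/(ac-|b|^2)$ in the variables used there. We introduce
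\begin{gather*}
d_j=\frac{\lambda_j}{\kappa_j(\lambda_j+i\kappa_j)}\prod_{l\ne j}\frac{\kappa_l-\kappa_j}{\kappa_l+\kappa_j},\qquad \varphi_j=\arg(d_j\beta_j)\in(-\pi,\pi],\\
s_j=\bigg(\frac{\rho|\lambda_j|}{\kappa_j|\beta_j|}\prod_{l\ne j}\Big|\frac{\lambda_j+\lambda_l}{\lambda_j-\lambda_l}\Big|\bigg)^{1/2},\qquad C_{jk}=\frac{\epsilon\alpha_j^*\alpha_k}{\lambda_j+\lambda_k},
\end{gather*}
and let $\gamma$ be the operator norm of the matrix $(s_jC_{jk}s_k)$.

\medskip\noindent{\bf Theorem 2.} {\it Suppose that $0,\varphi_1,\dots,\varphi_N$ lie in an interval of length $\ell<\pi$, and that $\gamma<2\cos(\ell/2)$. Put $\delta=\cos(\ell/2)-\gamma/2$, $\Delta=2\sin(\ell/2)+\gamma$ and $\nu=1+\Delta/\delta$. Then $W$ is invertible on $\mathbb R^2$, and for every $N$}
\[
|u_1|\le\rho\,(1+4\nu\Delta),\qquad |u_2|\le2\nu\Big(2\rho\sum_js_j^2|\alpha_j|^2\Big)^{1/2}.
\]

\noindent{\it Proof.} We first convert \eqref{Nfold} into a system of size $2N$. Write $j'=N+j$, and put $z_{j'}=z_j^*$, $\lambda_{j'}=-\lambda_j$, $\kappa_{j'}=\kappa_j$, $\varphi_{j'}=\varphi_j$. Let $\theta_j=\theta(z_j)$ for $j\le2N$. We have $\phi(z;-x,t)=\sigma\phi(-z;x,t)$ and, for $|\zeta|=\rho$,
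\[
\frac{\phi(\zeta)^\dagger\sigma\phi(z)}{i(\lambda(z)-\lambda(\zeta))}=\frac{2e^{\theta(\zeta)+\theta(z)}}{z+\zeta^*}.
\]
Introduce
\[
\chi(z)=1-2\sum_{j=1}^Ny_j\Big(\frac{e^{-\theta_{j'}}}{z-z_j^*}+\frac{\beta_j^*e^{\theta_{j'}}}{z+z_j}\Big),\qquad \hat C_{jk}=C_{jk}\frac{\xi(\lambda_k)}{\xi(-\lambda_j)} .
\]
Then $u_1=w_0\chi(0)$, and the linear system in \eqref{Nfold} reads
\begin{equation}\label{cond}
e^{\theta_k}\chi(z_k)+\beta_ke^{-\theta_k}\chi(-z_k^*)=i\sum_jy_j\hat C_{jk}.
\end{equation}

Let $B(z)=\prod_{l=1}^N(z-z_l^*)/(z+z_l^*)$, so that $B(-z)=1/B(z)$. Writing $z_j=\rho e^{i\vartheta_j}$ and using
\[
\tan\tfrac{\vartheta_j+\vartheta_l}2\tan\tfrac{\vartheta_j-\vartheta_l}2=\frac{\kappa_l-\kappa_j}{\kappa_l+\kappa_j},\qquad \tan\tfrac{\vartheta_j+\vartheta_l}2\cot\tfrac{\vartheta_j-\vartheta_l}2=\frac{\lambda_j+\lambda_l}{\lambda_j-\lambda_l},
\]
we find $d_j=-2B(z_j)B'(z_j^*)$ and $s_j^2=|B(z_j)|^2/|d_j\beta_j|$. The product $\hat\chi=B\chi$ has the form
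\[
\hat\chi(z)=1-2\sum_{j=1}^{2N}\frac{v_je^{\theta_j}}{z+z_j^*},\qquad v_k=\frac{e^{-\theta_k}\chi(-z_k^*)}{2B'(z_k^*)},\quad v_{k'}=\frac{\beta_k^*y_k}{B(z_k)}\quad(k\le N).
\]
The residues of $\chi$ at $z_k^*$ and the equations \eqref{cond} give
\begin{equation}\label{gram}
e^{\theta_k}\hat\chi(z_k)=\sum_{j=1}^{2N}v_jK_{jk},\qquad k=1,\dots,2N,
\end{equation}
where the only possibly nonzero entries of $K$ are
\[
K_{jj}=d_j\beta_j,\qquad K_{j'j'}=\frac{d_j}{\beta_j^*},\qquad K_{j'k}=\frac{iB(z_j)B(z_k)}{\beta_j^*}\,\hat C_{jk}\qquad(j,k\le N).
\]
The matrix of the system \eqref{gram} is $K+\cG$, with $\cG_{jk}=2e^{\theta_j+\theta_k}/(z_j^*+z_k)$. Conversely, a solution of \eqref{gram} gives a solution of \eqref{cond} through $\chi=\hat\chi/B$. So $W$ is invertible exactly where $K+\cG$ is, and
\begin{equation}\label{fields}
u_1=(-1)^Nw_0\hat\chi(0),\qquad u_2=-2\epsilon e^{-i\rho^2t}\sum_{j=1}^N\frac{\alpha_j^*B(z_j)}{\beta_j^*\,\xi(-\lambda_j)}\,v_{j'} .
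\end{equation}

Divide the $(j,k)$ entries of $K$ and $\cG$ by $|K_{jj}K_{kk}|^{1/2}$, and call the results $\Gamma_0$ and $\cG_0$. The diagonal entries of $\Gamma_0$ are $e^{i\varphi_j}$. Its single off-diagonal block is $(s_jC_{jk}s_k)$ multiplied on both sides by diagonal unitary matrices. Hence $\Gamma_0$ satisfies \eqref{sector}, and $D=\Gamma_0-I$ has norm at most $\Delta$.

Let $\Psi_0$ be the matrix with columns $|K_{jj}|^{-1/2}\phi(z_j)$. Then $\cG_0=\int_{-\infty}^x\Psi_0^\dagger\Psi_0\,dy$, so $H=(I+\cG_0)^{-1}$ satisfies $0\le H\le I$. Since $\Gamma_0+\cG_0=(I+DH)H^{-1}$, Lemma 3 shows that $W$ is invertible everywhere.

For the bounds, apply Lemma 1 to $(\Psi_0,\Psi_0^\dagger\sigma,I+\cG_0)$ with $\Lambda=\Lambda'=\diag(\lambda_1,\dots,\lambda_{2N})$. It gives a solution $w$ of the local defocusing equation, with
\[
|w|^2=\rho^2-\partial_x^2\log\det(I+\cG_0),
\]
and $\Psi=\Psi_0H$ solves \eqref{F} for $w$. Expanded in principal minors, the determinant is a sum of real exponentials in $x$ with nonnegative coefficients. It is therefore log-convex, and $|w|\le\rho$. Also $\Psi^\dagger\Psi=-H_x$, so $\|\Psi h\|_{L^2}\le|h|$ for $h\in\mathbb C^{2N}$. The proof of \eqref{point} now gives $\|\Psi\|^2\le2\rho$.

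Let $f,g$ be the rows of $\Psi$. We insert
\[
(\Gamma_0+\cG_0)^{-1}=H(I+DH)^{-1}=H-H(I+DH)^{-1}DH
\]
into \eqref{fields} and obtain
\begin{equation}\label{last}
(-1)^Nu_1=w+2f(I+DH)^{-1}Dg^\dagger,\qquad |u_2|\le2\,\|f(I+DH)^{-1}\|\Big(\sum_js_j^2|\alpha_j|^2\Big)^{1/2}.
\end{equation}
Lemma 3 completes the proof. \hfill$\Box$

\medskip
We next describe these solutions for large time. The case $N=1$ is analyzed in \cite{SXZ}.

\medskip\noindent{\bf Proposition 2.} {\it Under the assumptions of Theorem 2, fix $k\le2N$ and let $t\to\pm\infty$ with $x-2\lambda_kt$ bounded. Put
\[
\Pi(z)=\prod_{j:\ \pm(\lambda_k-\lambda_j)>0}\frac{z-z_j}{z+z_j^*},\qquad X=\frac{|\Pi(z_k)|^2e^{2\theta_k}}{\kappa_k|K_{kk}|}.
\]
Up to exponentially small errors,
\[
u_1=(-1)^Nw_0\,\Pi(0)\Big(1-\frac{2\kappa_k}{z_k^*}\,\frac{X}{X+e^{i\varphi_k}}\Big),\qquad
|u_2|=\begin{cases}0,&k\le N,\\[1mm] \dfrac{2s_j|\alpha_j|\sqrt{\kappa_jX}}{|X+e^{i\varphi_j}|},&k=j'.\end{cases}
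\]}

\noindent{\it Proof.} Let $\mathcal I_\pm$ be the set of $j\le 2N$ with $\theta_j\to\pm\infty$. For $j\in\mathcal I_+$, take $v_je^{\theta_j}$ as the unknown in \eqref{gram} and divide the $j$th equation by $e^{\theta_j}$. Drop the exponentially small coefficients. In the resulting system, $\hat\chi$ has poles only at $-z_j^*$ for $j\in\mathcal I_+\cup\{k\}$, and it vanishes at $z_j$ for $j\in\mathcal I_+$. Hence
\[
\hat\chi=\Pi(z)\Big(1-\frac{2\eta e^{\theta_k}}{z+z_k^*}\Big),\qquad v_k=\frac{\eta}{\Pi(z_k)^*}
\]
for some $\eta$. The triangular form of $K$ gives $v_j=0$ for $j\in\mathcal I_-$ with $j>N$, and determines the other $v_j$ with $j\in\mathcal I_-$ from $v_k$. The $k$th equation becomes $e^{\theta_k}\hat\chi(z_k)=v_kK_{kk}$, so $\eta e^{\theta_k}=\kappa_kX/(X+e^{i\varphi_k})$.

The reduced system is thus uniquely solvable. Its coefficients depend only on the bounded quantity $\theta_k$ and on unimodular factors, so its inverse is bounded and the error is exponentially small. Now use \eqref{fields}. \hfill$\Box$

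\medskip
So there are $2N$ solitons with velocities $\pm2\lambda_j$, and the one with velocity $-2\lambda_j$ carries a bright component when $\alpha_j\ne0$.

Finally, we test the two conditions of Theorem 2. By Lemma 1 the potential is $-\rho^2+\partial_x^2\log\det W$. The function $\det W$ is analytic in $x$, and it is nonzero as $x\to-\infty$ because $K$ is invertible. Hence each of its zeros gives a double pole of the potential.

\medskip\noindent{\bf Case 1.} {\it Large bright amplitude.} For $N=1$ and $\epsilon=1$, omitting indices, we have
\[
2i\lambda W=4|\beta|\Big[\cosh(4\lambda\kappa t+\log|\beta|)+\frac{|\lambda|}{\rho}\cosh(2\kappa x-i\varphi)\Big]-|\alpha|^2e^{-2i\lambda x}.
\]
This has a zero on $x=0$ whenever $|\alpha|^2\ge4|\beta|(1+|\lambda|\cos\varphi/\rho)$. So the nonsingularity stated in \cite{SXZ} for all $\beta\ne0$ needs a restriction on the parameters. For $\varphi=0$ the inequality reads $\gamma\ge2(\rho+|\lambda|)/\kappa$, and the right side tends to $2$ as $\lambda\to0$. Thus the factor $2$ in the condition on $\gamma$ cannot be increased.

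\medskip\noindent{\bf Case 2.} {\it A sector wider than $\pi$.} Let $N=2$ and $\alpha_j=0$. Fix $-\pi<\varphi_2<0<\varphi_1<\pi$ with $\varphi_1-\varphi_2>\pi$. Take $|\beta_j|=e^{2\kappa_jx_0}$, replace $x$ by $x+x_0$, and let $x_0\to-\infty$. The last two rows and columns of $\cG_0$ tend to zero, and $\det(I+\Gamma_0^{-1}\cG_0)$ converges locally in $C^1$ to
\[
1+e^{-i\varphi_1}X_1+e^{-i\varphi_2}X_2+\Big|\frac{z_1-z_2}{z_1+z_2^*}\Big|^2e^{-i(\varphi_1+\varphi_2)}X_1X_2,\qquad X_j=\frac{e^{2\theta_j}}{\kappa_j|d_j|}.
\]
The map $(x,t)\mapsto(X_1,X_2)$ is a diffeomorphism onto the open positive quadrant. The sum of the first three terms has a nondegenerate zero in that quadrant, namely
\[
X_1=\frac{\sin\varphi_2}{\sin(\varphi_1-\varphi_2)},\qquad X_2=-\frac{\sin\varphi_1}{\sin(\varphi_1-\varphi_2)} .
\]
By the implicit function theorem, this zero persists if we first fix $\lambda_2$ close to $\lambda_1$ and then take $x_0$ very negative. The solution then blows up, so $\pi$ cannot be replaced by a larger number in Theorem 2.

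The same example applies to Corollary 1. Up to sign, the function $w$ in \eqref{last} is the solution \eqref{Nfold} with $\varphi_j=\alpha_j=0$. It solves both the local and the nonlocal equation, and hence is even. Since $H$ decreases from $I$ to $0$ as $x$ increases, the columns of $\Psi$ are orthonormal eigenfunctions of $L$, with simple eigenvalues $\pm\lambda_j$, and $G=I-H$. So \eqref{last} coincides with \eqref{DT} for $Z=0$ and $\Gamma=\Gamma_0^{-1}$, which is an even unimodular function of $\Lambda$.

\section{Conclusions and Remarks}
We have extended the Darboux transformation for the nonlocal coupled NLS equation to arbitrary bounded sets of real spectral parameters, and proved that it is globally regular under a sector condition. This gives global solutions on large periodic, localized and other bounded backgrounds, for any number of components and any Hermitian coupling. It also gives regular $N$-fold solitons with bright components for every $N$.

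Our conditions are sufficient, and the constants $\pi$ and $2$ in them are optimal. We do not claim that the conditions are necessary for each individual solution. Non-real spectral parameters, the rational solutions of \cite{SXZ}, and the Cauchy problem for general large data are not covered.

\end{document}
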